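\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title[Symmetry-Breaking in the Strong Attraction Limit]
{A Short Proof of Symmetry-Breaking in the Strong Attraction Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burchard, Choksi, and Hess-Childs showed that the strong attraction limit of
power-law interaction energies leads to an isodiametric problem for the Riesz
$\lambda$-capacity, and that the ball does not solve this problem in high
dimensions. We prove their asymmetry theorem in a few lines, from Jensen's
inequality and one explicit trial measure. A second short argument, which
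moves a single spherical cap, shows that the ball fails in every dimension
$n>\lambda+3$. Direct proofs of their convergence, existence, and support
theorems are included.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Results}

Let $\P$ be the space of Borel probability measures on $\R^n$, with the
topology of weak convergence against bounded continuous functions. For
$\alpha>0$ and $0<\lambda<n$, consider the attractive-repulsive energy
\[
\E_{\alpha,\lambda}(\mu):=\iint \bigl(|x-y|^\alpha+|x-y|^{-\lambda}\bigr)
\,d\mu(x)d\mu(y),\qquad \mu\in\P.
\]
As $\alpha$ grows, the attraction hardens into a constraint on the diameter.
Accordingly, set
\[
I_\lambda(\mu):=\iint|x-y|^{-\lambda}\,d\mu(x)d\mu(y),\qquad
\E_{\infty,\lambda}(\mu):=
\begin{cases}
I_\lambda(\mu), & \diam(\supp\mu)\le 1,\\
+\infty, & \text{otherwise.}
\end{cases}
\]
Theorems~\ref{thm:limit}--\ref{thm:asym} below are the four theorems of
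Burchard, Choksi, and Hess-Childs~\cite{BCH}. The first three identify the
limit problem and describe its solutions.

\begin{theorem}[Strong attraction limit]\label{thm:limit}
For $0<\lambda<n$, the Gamma-limit of $\E_{\alpha,\lambda}$ on $\P$ as
$\alpha\to\infty$ is $\E_{\infty,\lambda}$.
\end{theorem}

\begin{theorem}[Existence]\label{thm:exist}
For $0<\lambda<n$, the infimum of $\E_{\infty,\lambda}$ over $\P$ is finite
and attained.
\end{theorem}

\begin{theorem}[Support of minimizers]\label{thm:support}
Let $n\ge3$ and $0<\lambda<n$. To each minimizer $\mu$ of
$\E_{\infty,\lambda}$ corresponds a convex body $W$ of constant width $1$ with
\[
\begin{cases}
\supp\mu\subset\partial W & \text{if }\lambda<n-2,\\
\supp\mu=\partial W & \text{if }\lambda=n-2,\\
\supp\mu=W & \text{if }\lambda>n-2.
\end{cases}
\]
\end{theorem}

Minimizing $\E_{\infty,\lambda}$ amounts to maximizing the
\emph{$\lambda$-capacity}
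\[
C_\lambda(A):=\bigl(\inf\{I_\lambda(\nu)\mid \nu\in\P,\ \supp\nu\subset A\}
\bigr)^{-1}
\]
among sets of diameter at most $1$. The obvious candidate is the ball. Write
$B^{(n)}_r$ for the closed ball of radius $r$ about the origin in $\R^n$. We
regard the following as the main theorem of~\cite{BCH}.

\begin{theorem}[Asymmetry in high dimensions]\label{thm:asym}
Given $\lambda>0$, the inequality
\begin{equation}\label{eq:asym}
\sup\{C_\lambda(A)\mid A\subset\R^n,\ \diam A\le1\}
>C_\lambda\bigl(B^{(n)}_{1/2}\bigr)
\end{equation}
holds for all sufficiently large $n$.
\end{theorem}

A radial measure whose support has diameter at most $1$ lives on a ball of
radius $\frac12$. Thus \eqref{eq:asym} says that no minimizer of
$\E_{\infty,\lambda}$ is radial.

Our proof of Theorem~\ref{thm:asym} rests on a simple contrast. Two
independent random points in a ball of diameter $1$ have mean square distance
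at most $\frac12$. Two random vertices of a high-dimensional unit simplex are
at distance $1$ with high probability. It only remains to thicken the vertices
so that the energy is finite. The proof, in Section~\ref{sec:cap}, uses no
potential theory and nothing from the other sections.

No value for the threshold dimension is given in~\cite{BCH}. A different trial
measure provides one.

\begin{theorem}[An explicit threshold]\label{thm:threshold}
Inequality \eqref{eq:asym} holds whenever $\lambda>0$ and $n>\lambda+3$.
\end{theorem}

Theorems~\ref{thm:limit} and~\ref{thm:exist} are proved in
Section~\ref{sec:conv}, Theorem~\ref{thm:support} in Section~\ref{sec:char},
and Theorems~\ref{thm:asym} and~\ref{thm:threshold} in Section~\ref{sec:cap}.

\section{Related work and further questions}

\subsection{Comparison with Earlier Proofs}

The proof of Theorem~\ref{thm:asym} in~\cite{BCH} is the only earlier one
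known to us, and it is the one cited in the recent paper~\cite{CL3}. It
evaluates the capacity of the ball by an exact formula and Stirling's
approximation. For the competitors it takes capacity-maximizing subsets of a
sphere in each dimension, joins them in orthogonal subspaces, derives a
superadditivity inequality, and applies Fekete's lemma. We keep the underlying
idea that self-interaction is diluted when mass is shared among well-separated
pieces. The exact formula, the asymptotics, the auxiliary maximization
problem, and the superadditivity argument are all removed.

Both of our ingredients have precedents for kernels without a singularity. Lim
and McCann~\cite{LM} proved that the vertices of the regular simplex maximize
variance at given diameter. Clark and Laugesen~\cite{CL2} and Fan~\cite{Fan}
compared the simplex with the ball to obtain symmetry-breaking for negative
Riesz exponents. Our use of Jensen's inequality is an instance of the
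monotonicity of Riesz capacity in the exponent~\cite{CL1}, applied to the
exponents $\lambda$ and $-2$.

For Theorems~\ref{thm:limit}--\ref{thm:support} the gains are more modest. A
monotone family of kernels replaces the case distinction in the proof of
Theorem~\ref{thm:limit}; the recovery sequence is that of~\cite{BCH}.
Theorem~\ref{thm:exist} follows by the direct method, without minimizers for
finite $\alpha$ or a tightness lemma. For Theorem~\ref{thm:support} we
follow~\cite{BCH} in enclosing the support in a body of constant width. We
then argue directly, by classical methods (see~\cite{L}), instead of quoting
results on the supports of equilibrium measures.

\subsection{The Threshold Dimension}

The ball does maximize $C_\lambda$ at given diameter when
$n-2\le\lambda<n$. This is due to Szeg\H{o} for $\lambda=n-2$, and follows
from work of Su, Sun, and Xiong for $\lambda>n-2$; see the discussion after
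Corollary~5 in~\cite{CL3}. Together with Theorem~\ref{thm:threshold}, which to
our knowledge is new, this shows that the least $N$ such that \eqref{eq:asym}
holds for all $n\ge N$ is either $\lfloor\lambda\rfloor+3$ or
$\lfloor\lambda\rfloor+4$. We do not decide the range $n-3\le\lambda<n-2$,
which contains the three-dimensional simulations of~\cite{BCH}.

\section{Convergence}\label{sec:conv}

We use the standard fact that $\mu\mapsto\iint L(x-y)\,d\mu(x)d\mu(y)$ is
lower semicontinuous on $\P$ whenever $L:\R^n\to[0,\infty]$ is lower
semicontinuous. Consider the kernels
\[
L_\beta(z):=|z|^{-\lambda}+\bigl(|z|^\beta-1\bigr)_+,\qquad\beta>0.
\]
As $\beta\to\infty$, they increase to a kernel that equals $|z|^{-\lambda}$
for $|z|\le1$ and $+\infty$ for $|z|>1$. The open set $\{|x-y|>1\}$ is null
for $\mu\times\mu$ exactly when $\diam(\supp\mu)\le1$. By monotone
convergence,
\begin{equation}\label{eq:sup}
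\E_{\infty,\lambda}(\mu)=\sup_{\beta>0}\iint L_\beta(x-y)\,d\mu(x)d\mu(y).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $\alpha_k\to\infty$ and $\mu\in\P$. Suppose that
$\mu_k\rightharpoonup\mu$. Since $|z|^{\alpha_k}+|z|^{-\lambda}\ge L_\beta(z)$
once $\alpha_k\ge\beta$,
\[
\liminf_{k\to\infty}\E_{\alpha_k,\lambda}(\mu_k)
\ge\iint L_\beta(x-y)\,d\mu(x)d\mu(y)
\]
for every $\beta$. Now \eqref{eq:sup} gives the lower bound inequality.

For the upper bound inequality we may assume
$\E_{\infty,\lambda}(\mu)<\infty$. Let $\mu_k$ be the image of $\mu$ under
$x\mapsto t_kx$, where $t_k=e^{-1/\sqrt{\alpha_k}}$. Then
$\mu_k\rightharpoonup\mu$, and
\[
\E_{\alpha_k,\lambda}(\mu_k)\le t_k^{\alpha_k}
+t_k^{-\lambda}\E_{\infty,\lambda}(\mu)
\longrightarrow\E_{\infty,\lambda}(\mu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The uniform measure on $B^{(n)}_{1/2}$ has finite energy. Every measure of
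finite energy has a translate supported in $B^{(n)}_1$. The probability
measures on this ball form a compact set, and $\E_{\infty,\lambda}$ is lower
semicontinuous by \eqref{eq:sup}.
\end{proof}

\section{Characterization of Minimizers}\label{sec:char}

The potential of a finite, compactly supported measure $\mu\neq0$ is
\[
\phi^\mu(x):=\int|x-y|^{-\lambda}\,d\mu(y).
\]
It is lower semicontinuous and vanishes at infinity. Off $\supp\mu$ it is
smooth, with
\begin{equation}\label{eq:lap}
\Delta\phi^\mu(x)=\lambda(\lambda+2-n)\int|x-y|^{-\lambda-2}\,d\mu(y).
\end{equation}
We need Frostman's maximum principle, and recall its classical proof.

\begin{lemma}\label{lem:max}
Let $\lambda\ge n-2$. If $\phi^\mu\le c<\infty$ on $\supp\mu$, then
$\phi^\mu\le c$ on $\R^n$.
\end{lemma}

\begin{proof}
The functions $g_r(x)=\int_{|x-y|<r}|x-y|^{-\lambda}\,d\mu(y)$ decrease to $0$
on $\supp\mu$ as $r\downarrow0$. By Egorov's theorem, the convergence is
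uniform on each of an increasing sequence of compact sets $K\subset\supp\mu$
whose union has full measure. Fix one such $K$, and let $\nu=\mu|_K$. If $x'$
is a point of $K$ nearest to $x\in\R^n$, then $|x'-y|\le2|x-y|$ for all
$y\in K$. Hence
\[
\int_{|x-y|<r}|x-y|^{-\lambda}\,d\nu(y)\le2^\lambda g_{2r}(x')
\longrightarrow0
\]
uniformly in $x$, so $\phi^\nu$ is continuous on $\R^n$. It is at most $c$ on
$K$, subharmonic off $K$ by \eqref{eq:lap}, and zero at infinity. Therefore
$\phi^\nu\le c$ everywhere. Now let $K$ increase.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Write $S=\supp\mu$, $\phi=\phi^\mu$, and $E=I_\lambda(\mu)$. Every set of
diameter at most $1$ lies in a convex body of constant width
$1$~\cite[Chapter~7]{Egg}. Choose such a body $W\supset S$; it has diameter
$1$. If $\nu\in\P$ is supported in $W$ and $I_\lambda(\nu)<\infty$, then
$I_\lambda((1-t)\mu+t\nu)\ge E$ for $0<t<1$. Expanding and letting $t\to0$
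gives
\begin{equation}\label{eq:first}
\int\phi\,d\nu\ge E.
\end{equation}
Applied to normalized restrictions of $\mu$, this shows that $\phi\ge E$
$\mu$-almost everywhere. Since $\int\phi\,d\mu=E$, equality holds
$\mu$-almost everywhere, and lower semicontinuity yields $\phi\le E$ on $S$.

Let $\lambda\le n-2$, and suppose that some $x\in S$ is interior to $W$. Take
$\nu$ uniform on a ball in $W$ centered at $x$. The kernel is superharmonic,
so $\phi^\nu(y)\le|x-y|^{-\lambda}$ for all $y$. The inequality is strict near
$x$, because $\phi^\nu$ is bounded. As $\mu$ charges every neighborhood
of $x$,
\[
E\le\int\phi\,d\nu=\int\phi^\nu\,d\mu<\phi(x)\le E,
\]
which is absurd. Thus $S\subset\partial W$.

Let $\lambda\ge n-2$, so that $\phi\le E$ everywhere by Lemma~\ref{lem:max}.
Suppose that a component $\Omega$ of $\R^n\setminus S$ meets $W$. Then
$\Omega\cap W$ contains a ball, and by \eqref{eq:first} the subharmonic
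function $\phi|_\Omega$ takes its maximum value $E$ there. Hence
$\phi\equiv E$ on $\Omega$. For $\lambda>n-2$ this contradicts
\eqref{eq:lap}, so $S=W$. For $\lambda=n-2$ it shows that $\Omega$ is bounded.
But a component that meets $\partial W$ contains the connected, unbounded set
$\R^n\setminus W$. Hence $\partial W\subset S$.
\end{proof}

\section{Capacity Estimates}\label{sec:cap}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Every probability measure $\nu$ on $B^{(n)}_{1/2}$ satisfies
\[
\iint|x-y|^2\,d\nu(x)d\nu(y)
=2\int|x|^2\,d\nu-2\Bigl|\int x\,d\nu\Bigr|^2\le\frac12.
\]
Jensen's inequality for the convex decreasing function
$t\mapsto t^{-\lambda/2}$ gives $I_\lambda(\nu)\ge2^{\lambda/2}$. That is,
$C_\lambda(B^{(n)}_{1/2})\le2^{-\lambda/2}$ in every dimension.

Fix an integer $d>\lambda$, and let $M<\infty$ be the energy $I_\lambda$ of
the uniform probability measure on $B^{(d)}_{1/2}$. For $n\ge d$, view $\R^d$
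as a subspace of $\R^n$. The $n$ points $v_i=e_i/\sqrt2$ are at mutual
distance $1$. Let $\mu$ give mass $1/n$, uniformly distributed, to each of the
small $d$-dimensional balls
\[
\tfrac78v_i+\tfrac18B^{(d)}_{1/2},\qquad i=1,\dots,n.
\]
Each ball has diameter $\frac18$, and points of different balls are at
distance between $\frac34$ and $1$. So $\diam(\supp\mu)\le1$, and
\[
I_\lambda(\mu)\le\Bigl(\frac43\Bigr)^{\lambda}+\frac{8^\lambda M}{n},
\]
where the last term is the total self-interaction of the $n$ balls. Since
$\frac43<\sqrt2$, the right side is less than $2^{\lambda/2}$ for all large
$n$, and then $C_\lambda(\supp\mu)>2^{-\lambda/2}$.
\end{proof}

With weights $1-\eps$ and $\eps$ in place of $\frac78$ and $\frac18$, the
bound becomes $(1-2\eps)^{-\lambda}+\eps^{-\lambda}M/n$. As
$\E_{\infty,\lambda}\ge1$, this also recovers the fact from~\cite{BCH} that
the supremum in \eqref{eq:asym} tends to $1$ as $n\to\infty$.

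\medskip
For the explicit threshold, we remove a small cap from the sphere. This makes
room above the antipodal point, and we deposit the removed mass there. We use
one classical fact~\cite[p.~163]{L}: for $0<\lambda\le n-2$, the uniform
probability measure $\sigma$ on the unit sphere minimizes $I_\lambda$ among
probability measures on $B^{(n)}_1$.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Put $E=I_\lambda(\sigma)$. By scaling, it suffices to find $\mu\in\P$ with
$\diam(\supp\mu)\le2$ and $I_\lambda(\mu)<E$. Below, $u$ and $v$ are unit
vectors. Fix a unit vector $e$ and $0<\delta<\frac12$, and set
$r=1+\delta^2/4$. Let $m$ be the $\sigma$-measure of the cap
$\{v:|v+e|<2\delta\}$, and let $\tau$ be the uniform probability measure on
this cap. Let $\tau'$ be the uniform probability measure on the raised cap
$\{ru:|u-e|\le\delta\}$. Define
\[
\mu=\sigma-m\tau+m\tau'\in\P.
\]

If $|u-e|\le\delta$ and $|v+e|\ge2\delta$, then $|u+v|\ge\delta$, and
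\[
|ru-v|\le(r-1)+\sqrt{4-|u+v|^2}
\le\frac{\delta^2}4+\sqrt{4-\delta^2}\le2.
\]
The raised cap itself has diameter at most $2r\delta<2$. Hence
$\diam(\supp\mu)\le2$.

By symmetry, $\phi^\sigma=E$ on the unit sphere. The identity
$|ru-v|^2=(r-1)^2+r|u-v|^2$ then gives $\phi^\sigma\le r^{-\lambda/2}E$ on the
raised cap. Expanding the energy and dropping the negative cross term between
$\tau$ and $\tau'$, we obtain
\begin{equation}\label{eq:gain}
\frac{I_\lambda(\mu)-E}{m}\le-2\bigl(1-r^{-\lambda/2}\bigr)E
+m\bigl(I_\lambda(\tau)+I_\lambda(\tau')\bigr).
\end{equation}

Now let $\delta\to0$, with $n$ and $\lambda$ fixed. Clearly
$m=O(\delta^{n-1})$. Orthogonal projection onto $e^\perp$ does not increase
distances, and it maps $\tau$ and $\tau'$ to densities of size
$O(\delta^{1-n})$ on an $(n-1)$-dimensional ball of radius $2\delta$. Since
$\lambda<n-1$, both energies are $O(\delta^{-\lambda})$. The right side of
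\eqref{eq:gain} therefore equals
\[
-\frac{\lambda E}{4}\,\delta^2+O(\delta^4)+O\bigl(\delta^{\,n-1-\lambda}\bigr),
\]
which is negative for small $\delta$ because $n-1-\lambda>2$.
\end{proof}

\end{document}
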